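\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step-#1} \textit{#2:}\ }

\title{Entropy solutions of conservation laws with discontinuous flux are BV at almost every time}
\author{Claude}
\date{Autonomous unpublished manuscript}

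\begin{document}
\maketitle

\begin{abstract}
We study scalar conservation laws in any space dimension whose flux jumps across smooth interfaces, which may be curved and moving. It is known that the total variation can be infinite at particular times, even for BV data and uniformly convex fluxes. We show that such times are exceptional. For BV data, (i) the solution is BV in space-time up to the interface, (ii) its total variation is exponentially integrable in time, and (iii) at every time, the variation outside an $r$-neighbourhood of the interface is $O(\log(1/r))$. We assume that the critical points of the normal fluxes are nondegenerate and, in several dimensions, that there is at most one on each side. No convexity and no relation between the two fluxes is required. Two counterexamples show that nondegeneracy cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

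We are concerned with the regularity of bounded solutions to
\begin{align}
u_t+\dv_x A(t,x,u)&=0 &&\text{for }(t,x)\in(0,T)\times\R^d,\label{eq}\\
u(0,x)&=u_0(x) &&\text{for }x\in\R^d.\label{data}
\end{align}
The flux $A$ is smooth on either side of a hypersurface $\Sigma$, the interface, and jumps across it. The model case is the two-flux problem, in which $d=1$, $A=g(u)$ for $x<0$ and $A=f(u)$ for $x>0$.

Such equations describe two-phase flow in layered rock, sedimentation, and traffic on roads of changing capacity. Their existence and uniqueness theory is well developed; see \cite{AMV,AKR,AP,GTV} for $d=1$ and \cite{AM,Mit} for $d\ge2$. The missing part of the classical theory \cite{Kru} is the BV estimate. A wave of strength $\e$ which crosses the interface and leaves it near a critical point of the flux can acquire strength $\sqrt\e$. Adimurthi, Dutta, Ghoshal and Veerappa Gowda \cite{ADGG} used this to construct BV data for which the total variation (TV) is infinite at $t=1$. Ghoshal \cite{Gho} obtained blow-up along a sequence of times for two quadratic fluxes.

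In this article we show that BV regularity nevertheless holds, once the variation is integrated in time. We describe the results and the earlier work in four items.

\begin{enumerate}
\item \textit{BV regularity up to the interface:} The known BV bounds for BV data rely on a structure which removes the amplification $\e\mapsto\sqrt\e$. They cover fluxes without critical points \cite{PT,Tow}, connections which avoid the critical points \cite{ADGG}, convex fluxes with equal minima \cite{Gho}, and fluxes of the form $g(\beta(x,u))$ \cite{GTV2}. Ghoshal, Towers and Vaidya \cite{GTV} treat infinitely many uniformly convex fluxes with equal minima, under an additional condition on the data. Without such a structure one estimates a function of $u$ which degenerates at the critical points, namely the singular mapping of Temple \cite{Tem} or the flux itself \cite{AT}. In several dimensions, time and tangential bounds for viscous approximations appear in \cite{Mit}, with no bound on the normal derivative. The uniqueness theorem of \cite{CDD} assumes BV regularity.

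We prove that BV data give $u\in BV_{loc}([0,T)\times\R^d)$, and that $t\mapsto TV(u(t);B_R)$ is exponentially integrable (Theorem \ref{main}). To our knowledge, even the finiteness of the TV for almost every $t$ is new for the two-flux problem with uniformly convex fluxes. The example of \cite{Gho} satisfies our assumptions, so the TV need not be bounded in time.

\item \textit{Estimates at every time:} For $d=1$, the argument of B\"urger, Garc\'ia, Karlsen and Towers \cite{BGKT} bounds the variation outside an $r$-neighbourhood of the interface by $C/r$. For two uniformly convex fluxes, Ghoshal, Junca and Parmar \cite{GJP} show that bounded data give $u(t)$ in the fractional space $BV^{1/2}$. For BV data we replace $C/r$ by $C\log(1/r)$, in any dimension. It follows that $u(t)\in W^{\alpha,1}_{loc}$ for all $\alpha<1$ and all $t$.

\item \textit{Dependence on the flux:} A time-integrated TV bound is exactly what the classical stability estimate of Lucier \cite{Luc} requires. We deduce that the vanishing viscosity solution depends on the two fluxes in a Lipschitz way (Corollary \ref{stab}).

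\item \textit{BV blow-up:} If a critical point is degenerate, the TV can be infinite on a whole interval of times. We show this for $d=1$ with a smooth convex flux, and for $d=2$ with the flux $(u^4/4,u^2/2)$.
\end{enumerate}

Section \ref{s:con} bounds the derivatives along vector fields tangent to $\Sigma$, by a weighted form of Kru\v zkov's doubling of variables. These bounds control the normal derivative only away from the critical points. To reach the critical points, we differentiate the subgraph of $u$ along vector fields which also move the value of $u$. Section \ref{s:kato} gives a Kato inequality for the maximum of finitely many such derivatives. In Section \ref{s:bv} we choose two families of fields whose flux through $\Sigma$ is bounded and whose dissipation controls the normal derivative. Combining contraction with symmetries is an old idea \cite{BC}, and our fields are modelled on the Galilean symmetry of Burgers' equation. We also use the kinetic formulation \cite{Dal,LPT} and Perthame's device of multiplying regularized kinetic functions \cite{Per}.

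We do not treat interfaces which intersect or accumulate, nor normal fluxes with several critical points when $d\ge2$.

\subsection{Entropy solutions}

Let $J$ be a compact interval which contains the values of the solution. Our assumptions are the following.
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{A1} $\Sigma=\{\Gamma=0\}$, where $\Gamma\in C^\infty(\R^{1+d})$ and $\nabla_x\Gamma\ne0$ on $\Sigma$. On $\{\pm\Gamma>0\}$ we have $A=A^\pm$, with $A^\pm\in C^\infty(\R^{1+d}\times\R;\R^d)$.
\item\label{A2} There is $L>0$ such that $|\pa_uA^\pm|\le L$ for $u$ in a neighbourhood of $J$.
\item\label{A3} For $p=(t,x)\in\Sigma$, the normal fluxes
\[
f^\pm(p,u):=\Gamma_t(p)\,u+\nabla_x\Gamma(p)\cdot A^\pm(p,u)
\]
satisfy $\pa_u^2f^\pm\neq0$ at each $u\in J$ where $\pa_uf^\pm=0$.
\item\label{A4} If $d\ge2$, then for $p\in\Sigma$ each of $f^\pm(p,\cdot)$ has at most one critical point in $J$.
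\end{enumerate}
The set $\Sigma$ may have many components. For $d=1$ the fluxes may have any number of maxima, minima and inflection points. For $d\ge2$ the normal fluxes may be monotone, or unimodal with a minimum or a maximum. Put $q^\pm(p,v,w)=\sgn(v-w)(f^\pm(p,v)-f^\pm(p,w))$.

\begin{definition}\label{def}
A function $u\in C([0,T);L^1_{loc}(\R^d))$, with values in $J$ and $u(0)=u_0$, is an entropy solution of \eqref{eq}--\eqref{data} if the following hold.
\begin{enumerate}[label=\textbf{E-\arabic*}]
\item In the complement of $\Sigma$, for every $\kappa\in\R$ and in the sense of distributions,
\[
\pa_t|u-\kappa|+\dv_x\big[\sgn(u-\kappa)(A(t,x,u)-A(t,x,\kappa))\big]+\sgn(u-\kappa)(\dv_xA)(t,x,\kappa)\le0 .
\]
\item $u$ has strong $L^1_{loc}$ traces $u^\pm$ on $\Sigma$ from the sides $\{\pm\Gamma>0\}$.
\item\label{E3} For each compact subset of $\Sigma\cap\{0\le t<T\}$ there is $C$ such that, for a.e.\ $p,p'$ in it,
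\begin{equation}\label{ic}
q^+\big(p,u^+(p),u^+(p')\big)-q^-\big(p,u^-(p),u^-(p')\big)\le C|p-p'|.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{germs}
Condition \ref{E3} does not select one solution. It is a property shared by the usual selection rules, so our results apply to all of them. In the two-flux problem it holds with $C=0$ whenever the traces lie in an $L^1$-dissipative germ \cite{AKR}. This covers all connections of \cite{AMV}, including the critical ones, and the adapted entropy solutions of \cite{AP,GTV}.

In general, \eqref{ic} holds if $f^-(p,u^-)=f^+(p,u^+)=\Phi(p,u^-,u^+)$, where $\Phi$ is Lipschitz in $p$, nondecreasing in $u^-$ and nonincreasing in $u^+$. Indeed, write $[\,\cdot\,]$ for the value at $p$ minus the value at $p'$, and let $\Delta=[f^\pm(\cdot,u^\pm)]$. Up to $O(|p-p'|)$, the left side of \eqref{ic} is $(\sgn[u^+]-\sgn[u^-])\Delta$, and this is at most $C|p-p'|$ by monotonicity.

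The vanishing viscosity condition \cite{AC,AKR,AM} asks for a state $\bar u(p)\in J$ with
\begin{equation}\label{vv}
f^-(p,u^-)=\Phi^-(p,u^-,\bar u)=\Phi^+(p,\bar u,u^+)=f^+(p,u^+),
\end{equation}
where $\Phi^\pm$ is the Godunov flux of $f^\pm$. Applying the same argument to $\Phi^-$ and $\Phi^+$ and adding gives \eqref{ic}.
\end{remark}

\section{Conormal regularity}\label{s:con}

\subsection{A local normal form}

Fix $p_0=(t_0,x_0)\in\Sigma$ with $0\le t_0<T$. Near $p_0$ take coordinates
\[
X=(z,s),\qquad z=(t,y),\quad y\in\R^{d-1},\quad s=\Gamma .
\]
Let $\mathcal J=|\det\pa(t,x)/\pa X|$. On each side of $\Sigma$ the equation becomes $\dv_XF(X,u)=0$, where $F=\mathcal J\,\frac{\pa X}{\pa(t,x)}(u,A)$. We omit the superscript $\pm$. The $s$-component of $F$ is $F_s=\mathcal Jf$.

By \ref{A3}, for $X$ near $p_0$ and on an interval slightly larger than $J$, the function $F_s(X,\cdot)$ has a fixed number $N\ge0$ of critical points $\theta_j(X)$, which depend smoothly on $X$. On each side we introduce a new unknown $U=\Pi(X,u)$. Here $\Pi$ is smooth, $\pa_u\Pi>0$, and for some constants $k_1<\dots<k_N$,
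\[
\Pi(X,u)=k_j+\sgn(u-\theta_j(X))\sqrt{2\,|F_s(X,u)-F_s(X,\theta_j(X))|}\quad\text{for $u$ near }\theta_j(X).
\]
If $N=1$ we use this formula on the whole interval, with $k_1=0$. From now on $F(X,k)$ is the flux expressed in the new unknown. Set
\[
b=\pa_kF=(a,\lambda),\qquad a=(a_0,a'),\qquad c=-\dv_XF,\qquad \T=b\cdot\nabla_X+c\,\pa_k ,
\]
where $a_0,a',\lambda$ are the components along $t,y,s$. We identify a vector field with its coefficients. The field $\T$ is divergence free in $(X,k)$, and it has the following properties.
\begin{enumerate}[label=\textbf{N-\arabic*}]
\item\label{N1} $b$ is a positive multiple of $(1,\pa_uA)$ written in the new coordinates, and $a_0\ge1/C$.
\item\label{N2} $\lambda$ vanishes only at the $k_j$, and $\lambda=\pm(k-k_j)$ near $k_j$. Hence $\lambda(X,k)/\lambda(X',k)$ is smooth and positive, and $|\nabla_X\lambda|\le C|\lambda|$. If $N=1$, then $\lambda=\pm k$ everywhere.
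\item\label{N3} If $N=1$ on one prescribed side, $y$ can be chosen so that $|a'(X,k)|\le C|k|$ on that side.
\end{enumerate}
For \ref{N3}, note that $\Gamma$ is constant along the field $\pa_t+\pa_uA(t,x,\theta_1)\cdot\nabla_x$. We choose $y$ constant along this field too. Then $a'(X,0)=0$.

Let $\chi(X,k)=\mathbf 1_{\{k<U(X)\}}$. On each side we have the kinetic formulation \cite{Dal,LPT}
\begin{equation}\label{kin}
\T\chi=\pa_km,\qquad m=m_k\otimes dk,\qquad m_k=(c\chi)(\cdot,k)-\dv_X\int_k^\infty b\chi\,dk'\ \ge0 .
\end{equation}
In the original variables, $m_k\ge0$ is Kru\v zkov's inequality. The relation $\dv_{X,k}(\chi\T)=\pa_km$, with $m\ge0$ compactly supported in $k$, keeps its form under the changes of variables above. Since $m_k$ is a bounded function plus the divergence of a bounded field, every open box $D\subset\{t>0,\ s\ne0\}$ in the chart satisfies
\begin{equation}\label{mass}
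m_k(D)\le C\big(\mathcal H^d(\pa D)+|D|\big).
\end{equation}

\subsection{Estimates along the interface}

For $h=(h',h_s)\in\R^d\times\R$, let $h_0$ be the time component of $h'$, and put
\[
X^h=(z+h',e^{h_s}s),\qquad U^h(X)=U(X^h),\qquad Q(X,v,w)=\int_{[v,w]}b(X,k)\,dk .
\]
Here $[v,w]$ is the interval between $v$ and $w$, regardless of their order.

\begin{theorem}\label{con}
Assume \ref{A1}--\ref{A3} and let $u$ be an entropy solution. Let $0\le t_1\le t_0$ and $\varrho>0$ be such that the closure of
\[
\mathcal C=\{(t,x):\ t\ge t_1,\ |x-x_0|+L(t-t_0)<\varrho\}
\]
lies in the chart and in $\{t<T\}$. Suppose that $u(t_1)$ is BV on the base of $\mathcal C$, and let $\K\subset\mathcal C$ be compact. Then there is $C$ such that, for all small $h$ with $h_0\ge0$,
\begin{align}
\int\mathbf 1_\K\,|U^h-U|\,dy\,ds&\le C|h|\quad\text{for every }t,\label{con1}\\
\Big|\int Q(X,U,U^h)\cdot\nabla\varphi\,dX\Big|&\le C|h|\label{con2}
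\end{align}
for every smooth $0\le\varphi\le1$ supported in $\K\cap\{t>t_1\}$. The constant does not depend on $\varphi$.
\end{theorem}

\begin{proof}
We divide the proof into four steps.

\step{1}{Doubling of variables}
We claim that, in the sense of distributions in $(X,h)$ for $t>0$ and $h_0>0$, and across $s=0$,
\begin{equation}\label{dbl}
\dv_XQ(X,U,U^h)+\dv_{h'}E\le C|U^h-U|+|h|\,\mu^h,\qquad E=\int_{[U,U^h]}\eta(X,h,k)\,dk .
\end{equation}
Here $\eta$ is smooth on each side and vanishes at $h=0$, and the $\mu^h\ge0$ are measures in $X$ with uniformly bounded mass.

We work first on one side and fix $h_s$. Let $X'=(z',e^{h_s}s')$ and $V(z',s')=U(X')$. The kinetic function of $V$ satisfies
\[
\big[a(X',k)\cdot\nabla_{z'}+e^{-h_s}\lambda(X',k)\pa_{s'}+c(X',k)\pa_k\big]\chi_V=\pa_km',
\]
where $m'\ge0$ is the dilate of $m$. Regard $z$ as a parameter, put $h'=z'-z$, and let
\[
\beta=e^{h_s}\lambda((z,s'),k)/\lambda(X',k).
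\]
By \ref{N2}, $\beta$ is smooth and positive, and $|\beta-1|+|\pa_k\beta|\le C|h|$. Multiply the equation for $\chi_V-\mathbf 1_{\{k<\kappa\}}$ by $\beta$ times a smooth, odd, increasing approximation of $\sgn(k-\kappa)$, and integrate in $k$. In the limit we get, for every constant $\kappa$,
\begin{multline*}
\dv_{z'}\int_{[\kappa,V]}\beta\,a(X',k)\,dk+\pa_{s'}\int_{[\kappa,V]}\lambda((z,s'),k)\,dk\\
\le\sgn(V-\kappa)\,\beta|_{k=\kappa}\,c(X',\kappa)+C|V-\kappa|+C|h|\int m'_k\,dk .
\end{multline*}
We also have $\dv_XQ(X,U,\kappa)\le\sgn(U-\kappa)c(X,\kappa)$. Take $\kappa=U(X)$ in the first inequality and $\kappa=V(z',s')$ in the second, and add. The terms containing $c$ sum to at most $C(|U-V|+|h|+|s-s'|)$.

Test with a function of $(z,s,z')$ times a mollifier $\rho_\e(s-s')$. The two normal fluxes differ by at most $C|s-s'||U-V|$. Hence the terms containing $\rho_\e'$ contribute at most $C|U-V|$ as $\e\to0$. Passing from $z'$ to $h'$ gives \eqref{dbl} for $s\neq0$, with $\eta=\beta\,a(X^h,k)-a(X,k)$. The masses are bounded by \eqref{mass}.

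By the existence of traces, the inequality extends across $s=0$ if we add to its right side the jump of the $s$-component of $Q$. Since $\Pi^\pm$ are smooth, this jump is $\mathcal J$ times the left side of \eqref{ic}, up to $O(|h|)$. It is therefore at most $C|h|$, and the claim follows.

\step{2}{The initial time}
On compact subsets of the base of $\mathcal C$,
\begin{equation}\label{init}
\|U(t_1+\e)-U(t_1)\|_{L^1}\le C\e .
\end{equation}
To see this, cover the set by a grid of cubes $D$ of side $\e$. Those within distance $C\e$ of $\{s=0\}$ have total volume $O(\e)$. For any other cube, let $\kappa$ be the mean of $U(t_1)$ on a fixed large multiple $D^*$ of $D$. Kru\v zkov's inequality on a truncated cone gives
\[
\int_D|U(t_1+\e)-\kappa|\le C\int_{D^*}|U(t_1)-\kappa|+C\e^{d+1}.
\]
Poincar\'e's inequality and summation over the cubes yield \eqref{init}.

\step{3}{Proof of \eqref{con1}}
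Let $0\le\psi\le1$ be a smooth nonincreasing function of $|x-x_0|+L(t-t_0)$, equal to $1$ on $\K$, whose support in $\{t\ge t_1\}$ lies in $\mathcal C$. By \ref{A2} and \ref{N1}, $Q\cdot\nabla\psi\le0$. Let $\rho$ be a smooth probability density supported in $\{|h|<1,\ h_0>0\}$ and bounded below on a ball of radius $1/4$. Put $\rho_\e=\e^{-d-1}\rho(\cdot/\e)$ and
\[
\Omega(t,h)=\int|U^h-U|\,\psi\,dy\,ds,\qquad \Omega_\e(t)=\int\Omega(t,h)\rho_\e(h)\,dh .
\]
We have $\Omega_\e(t_1)\le C\e$, by \eqref{init} and because $U(t_1)$ is BV. Test \eqref{dbl} with $\psi\rho_\e$ on $(t_1,t)$. Since $|E|\le C|h||U^h-U|$, we obtain
\begin{equation}\label{gr}
\Omega_\e(t)\le C\e+C\e^{-d-1}\int_{|h|<\e,\,h_0>0}\int_{t_1}^t\Omega(t',h)\,dt'\,dh .
\end{equation}
The maps $X\mapsto X^h$ form a group and $\psi$ is Lipschitz. Hence, for $h_0,l_0\ge0$,
\[
|\Omega(t,h+l)-\Omega(t,h)|\le\Omega(t+h_0,l)+C|h| .
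\]
For $|h|\le\e/8$, averaging in $l$ over a ball of radius $\e/8$ gives $\Omega(t,h)\le C(\Omega_\e(t)+\Omega_\e(t+h_0)+\e)$. Cutting a general $h$ with $|h|\le\e$ into eight equal parts, we find
\begin{equation}\label{chain}
\Omega(t,h)\le C\e+C\sum_{j=0}^8\Omega_\e(t+jh_0/8).
\end{equation}
As $\Omega_\e$ is bounded, \eqref{gr} now gives $\Omega_\e(t)\le C\e+C\int_{t_1}^t\Omega_\e$. By Gronwall's lemma $\Omega_\e\le C\e$, and \eqref{chain} gives \eqref{con1}.

\step{4}{Proof of \eqref{con2}}
For an increment $l$ of $h'$ we have
\[
|E(X,h+l)-E(X,h)|\le C|l||U^h-U|+C(|h|+|l|)|U^{h+l}-U^h| .
\]
By \eqref{con1}, the integral of this over a compact subset of $\mathcal C$ is at most $C(|h|+|l|)|l|$. So $\dv_{h'}E$ is a measure whose mass in $X$, per unit volume of $h$, is at most $C|h|$. Test \eqref{dbl} with $\varphi(X)$ times an approximate Dirac mass in $h$. By continuity in $h$,
\begin{equation}\label{half}
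-\int Q(X,U,U^h)\cdot\nabla\varphi\,dX\le C|h| .
\end{equation}
This holds for all Lipschitz $0\le\varphi\le1$ supported in $\operatorname{supp}\psi\cap\{t>t_1\}$.

For the opposite bound, let $\bar\varphi$ be $\psi$ times a nondecreasing function of $t$ which vanishes near $t_1$ and equals $1$ on the support of $\varphi$. By \eqref{con1}, $\int|Q||\nabla\bar\varphi|\,dX\le C|h|$. It remains to apply \eqref{half} to $\bar\varphi-\varphi$.
\end{proof}

In particular, $D_zU$ and $s\,\pa_sU$ have mass at most $C|I|$ on $\K\cap\{t\in I\}$ for every interval $I$. Thus $U$ is locally BV in the interior of $\mathcal C$ away from $\{s=0\}$.

\section{A Kato inequality for derivatives}\label{s:kato}

In this section $U$ is a bounded $BV_{loc}$ solution of \eqref{kin} on an open set $\mathcal O$. We recall some facts about its subgraph; see \cite[4.5.9]{Fed} and \cite[Theorem 3.59]{AFP}. We have $D\chi=\nu\sigma$, where $\sigma=|D\chi|$ is locally finite and $\nu=(\nu_X,\nu_k)=(\nu_t,\nu_y,\nu_s,\nu_k)$ is a unit vector with $\nu_k\le0$. We write $\nu_z=(\nu_t,\nu_y)$.
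\begin{enumerate}[(i)]
\item Under $(X,k)\mapsto X$, the measures $\nu_j\sigma$, $|\nu_j|\sigma$ and $|\nu_k|\sigma$ project to $\pa_jU$, $|\pa_jU|$ and Lebesgue measure. Here $j$ is any coordinate of $X$.
\item For $\sigma$-a.e.\ $\xi=(X,k)$, we have $\chi(\xi+hq)\to\mathbf 1_{\{q\cdot\nu(\xi)>0\}}$ in $L^1_{loc}(dq)$ as $h\downarrow0$.
\item $\sigma=\sigma^{\rm d}+\sigma^{\rm j}$. The diffuse part $\sigma^{\rm d}$ is carried by a graph over the complement of the jump set $S_U$. The jump part is $\mathcal H^d|_{S_U}\otimes dk|_{[U_*,U^*]}$, where $U_*<U^*$ are the two traces. On it $\nu_k=0$, and $\nu$ does not depend on $k$.
\end{enumerate}
Since $(\T\cdot\nu)\sigma=\pa_km$ projects to zero, we obtain
\begin{equation}\label{char}
a_0\nu_t+a'\cdot\nu_y+\lambda\nu_s+c\,\nu_k=0\qquad\sigma^{\rm d}\text{-a.e.}
\end{equation}
We also obtain $m=M\sigma$, where $M=0$ on the diffuse part, while on each jump
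\begin{equation}\label{rh}
\pa_kM=b\cdot\nu_X,\qquad M\ge0,\qquad M(U_*)=M(U^*)=0 .
\end{equation}

\begin{lemma}\label{kato}
Let $Z_i=\alpha_i(X)\cdot\nabla_X+\zeta_i(X,k)\pa_k$, $1\le i\le n$, be smooth vector fields. Set
\[
w_i=Z_i\cdot\nu,\qquad w=\max_iw_i,\qquad g_i=[\T,Z_i]\cdot\nu+M\,\pa_k^2\zeta_i ,
\]
where $[\T,Z]=\T Z-Z\T$. At each point, let $g$ be the arithmetic mean of those $g_i$ for which $w_i=w$. Then, for $0\le\varphi\in C_c^\infty(\mathcal O)$,
\begin{equation}\label{katoineq}
-\int g\,\varphi\,d\sigma\le\int w\;b\cdot\nabla\varphi\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\e<1$ and a smooth, compactly supported probability density $\rho$ on $\R^{d+2}$. For small $h>0$ put
\[
\Theta_{i,q}(\xi)=\xi+hZ_i(\xi)+h\e q,\qquad \chi_i=\int\chi\circ\Theta_{i,q}\;\rho(q)\,dq .
\]
Near the support of $\varphi$, each $\chi_i$ is smooth with values in $[0,1]$. It is nonincreasing in $k$, because $\alpha_i$ does not depend on $k$.

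Write $\Theta=\Theta_{i,q}$, and denote the pull-back of a distribution by $\circ\,\Theta$. Taylor's formula gives
\[
(D\Theta)\T=\big(\T+h[\T,Z_i]+O(h\e+h^2)\big)\circ\Theta .
\]
Again because $\alpha_i$ does not depend on $k$,
\[
(\pa_km)\circ\Theta=\pa_k\Big(\frac{m\circ\Theta}{1+h\pa_k\zeta_i}\Big)+\frac{h\,\pa_k^2\zeta_i}{(1+h\pa_k\zeta_i)^2}\;m\circ\Theta .
\]
Hence there are smooth functions $\tilde m_i\ge0$, compactly supported in $k$, such that
\begin{align}
\T\chi_i&=\pa_k\tilde m_i+h\int\big((g_i+O(\e+h))\sigma\big)\circ\Theta_{i,q}\;\rho(q)\,dq,\label{k1}\\
\pa_h\chi_i&=\int\big((w_i+O(\e+h))\sigma\big)\circ\Theta_{i,q}\;\rho(q)\,dq .\label{k2}
\end{align}
Define
\[
\Xi=1-\prod_j(1-\chi_j),\qquad \pi_i=\prod_{j\ne i}(1-\chi_j),\qquad \vartheta_i^h=\int\pi_i\circ\Theta_{i,q}^{-1}\;\rho(q)\,dq,
\]
and let $P(h)=\int(\Xi-\chi)\,b\cdot\nabla\varphi\,d\xi$. We have $\T\Xi=\sum_i\pi_i\T\chi_i$. Since $\pi_i$ is nondecreasing in $k$, $\int\varphi\,\pi_i\,\pa_k\tilde m_i\,d\xi\le0$. Moreover $\langle\T\chi,\varphi\rangle=0$, the field $\T$ is divergence free, and $\Xi-\chi$ is compactly supported in $k$. So \eqref{k1} and \eqref{k2} give
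\begin{align}
-\frac{P(h)}h&\le\sum_i\int\vartheta_i^h\,g_i\,\varphi\,d\sigma+O(\e+h),\label{k3}\\
P'(h)&=\sum_i\int\vartheta_i^h\,w_i\;b\cdot\nabla\varphi\,d\sigma+O(\e+h).\label{k4}
\end{align}
Also $P(0+)=0$, since every $\chi_i$ tends to $\chi$ in $L^1_{loc}$.

Let $q_1,\dots,q_n$ be independent random vectors with density $\rho$. By (ii), as $h\to0$, $\vartheta_i^h$ converges $\sigma$-a.e.\ to the probability $\vartheta_i$ that $w_j+\e\,q_j\cdot\nu$ is largest for $j=i$. Therefore \eqref{k3} and \eqref{k4} yield
\[
-\sum_i\int\vartheta_i\,g_i\,\varphi\,d\sigma\le\sum_i\int\vartheta_i\,w_i\;b\cdot\nabla\varphi\,d\sigma+O(\e).
\]
The variables $q_j\cdot\nu$ are independent, identically distributed and have no atoms. So, as $\e\to0$, $(\vartheta_i)$ tends to the uniform distribution on $\{i:w_i=w\}$. This proves \eqref{katoineq}.
\end{proof}

\section{Study of BV regularity}\label{s:bv}

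\subsection{Regularity up to the interface}

\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A4}, and let $u$ be an entropy solution with $u_0\in BV_{loc}(\R^d)$. Let $T'<T$ and $R>0$. Then $u\in BV((0,T')\times B_R)$, and there is $C$ such that
\begin{equation}\label{exp}
\int_0^{T'}\exp\Big(\frac1C\,TV(u(t);B_R)\Big)\,dt<\infty .
\end{equation}
Moreover, for every $t\in[0,T']$ and $0<r\le1/2$,
\begin{equation}\label{log}
TV\big(u(t);\{x\in B_R:\ \dist((t,x),\Sigma)>r\}\big)\le C\log(1/r).
\end{equation}
\end{theorem}

Since $u$ is bounded, \eqref{log} gives $\|u(t,\cdot+h)-u(t)\|_{L^1(B_R)}\le C|h|\log(1/|h|)$ for small $h$. Hence $u(t)\in W^{\alpha,1}_{loc}$ for every $\alpha<1$ and every $t$.

The main step is the following estimate of Carleson type. We state it on the side $s>0$, with the coordinates of \ref{N3} if $N=1$. The other side is treated in the same way, in its own coordinates and with $s$ replaced by $-s$. For $d=1$ the variable $y$ is absent.

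\begin{lemma}\label{carl}
Assume \ref{A4} and the hypotheses of Theorem \ref{con}. Fix open cubes $Y'\Subset Y\subset\R^{d-1}$ and $0<\gamma\le1$. Let $0<\tau\le1$, let $I$ be an interval of length at most $\tau$, and let $I^*$ be its open $\gamma\tau$-neighbourhood. If $D=I^*\times Y\times(0,2\tau)\subset\K$, then
\[
|\pa_sU|\big(I\times Y'\times(0,\tau)\big)\le C\tau ,
\]
where $C$ does not depend on $I$ or $\tau$.
\end{lemma}

\begin{proof}
All integrals are taken over $\{X\in D\}$. Let $0<\e<\tau$ and $D_\e=I\times Y'\times(\e,\tau)$. The constants below do not depend on $\e$, so it suffices to bound $|\pa_sU|(D_\e)$. Choose $\varphi\in C_c^\infty(D)$ with $0\le\varphi\le1$, $\varphi=1$ on $D_\e$, and
\[
\tau|\nabla_z\varphi|+s|\pa_s\varphi|\le C,\qquad \int|\nabla\varphi|\,dX\le C\tau .
\]

\step{1}{Terms which are already controlled}
Put
\[
\delta=\sqrt{s/\tau}\le\sqrt2,\qquad G=|\nu_z|+|\lambda\nu_s|+M+\Big(\frac1{\tau\delta}+|\nabla\varphi|\Big)|\nu_k| .
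\]
We claim that
\begin{equation}\label{G}
\int G\,d\sigma\le C\tau .
\end{equation}
The first term is bounded by Theorem \ref{con}. The last term is bounded by (i), since $\int_0^{2\tau}(s\tau)^{-1/2}ds\le C$. Extend $M$ by zero outside $[U_*,U^*]$. By \eqref{mass},
\[
\int_{S_U\cap D}M(X,k)\,d\mathcal H^d\le C\tau
\]
for a.e.\ $k$, and hence for every $k$ by Fatou's lemma. This bounds the third term. On the diffuse part, the second term is bounded by \eqref{char}. On a jump, we cut $[U_*,U^*]$ at the points $k_j$ and use \eqref{rh} to get
\[
\int_{U_*}^{U^*}|\lambda\nu_s|\,dk\le2\sum_jM(X,k_j)+C(U^*-U_*)|\nu_z| .
\]
This proves \eqref{G}. If $N=0$, then $|\lambda|\ge1/C$ and the lemma follows.

By \ref{N2}, $|(\pa_j\T)\cdot\nu|\le CG$ for every coordinate $j$ of $X$. Next let $j$ be a coordinate of $z$. The absolute values of the difference quotients of $\chi$ in this direction converge weakly in $D$ to $|\nu_j|\sigma$. So \eqref{con2} gives
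\begin{equation}\label{flux}
\Big|\int|\nu_j|\;b\cdot\nabla\bar\varphi\,d\sigma\Big|\le C\qquad\text{for all }\bar\varphi\in C_c^\infty(D)\text{ with }0\le\bar\varphi\le1 .
\end{equation}

In Steps 2--4 we assume $N=1$. Replacing $U$ by $-U$ and $F(X,k)$ by $-F(X,-k)$ if necessary, we have $\lambda=k$. On a jump let $\ell=U^*-U_*$ and $\bar U=(U_*+U^*)/2$. By \eqref{rh}, $\pa_kM$ has mean zero, so
\begin{equation}\label{Mk}
\pa_kM=(k-\bar U)\nu_s+O(\ell|\nu_z|).
\end{equation}
Thus $0\le M(\bar U)=-\ell^2\nu_s/8+O(\ell^2|\nu_z|)$, which gives
\begin{equation}\label{down}
\nu_s\le C_0|\nu_z|\qquad\sigma^{\rm j}\text{-a.e.}
\end{equation}

\step{2}{Fast waves}
Let $\phi=k/\sqrt{k^2+\delta^2}$. We show that
\begin{equation}\label{fast}
\int\varphi\,|\phi\,\nu_s|\,d\sigma^{\rm d}\le C\tau .
\end{equation}
Apply Lemma \ref{kato} to the two fields $\pm(\pa_t-\tau^{-1}\phi\,\pa_k)$. Then
\[
w=\big|\nu_t+\tau^{-1}\phi|\nu_k|\big|=|\nu_t|+O(|\nu_k|/\tau).
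\]
By \eqref{flux} and the choice of $\varphi$, the right side of \eqref{katoineq} is at most $C$. Let $\iota=\sgn(\nu_t+\tau^{-1}\phi|\nu_k|)$, with $\sgn0=0$. We have
\[
[\T,\pa_t-\tau^{-1}\phi\,\pa_k]=-\pa_t\T+\tau^{-1}\phi\,\pa_k\T-\tau^{-1}(\T\phi)\pa_k,
\]
and $|\T\phi|\le|k\,\pa_s\phi|+C|\pa_k\phi|\le C/(\tau\delta)$. Hence $-\tau g=W+O(G)$, where
\begin{equation}\label{W}
W=-\iota\,\big(\phi\;\pa_kb\cdot\nu_X-M\,\pa_k^2\phi\big),\qquad\text{and so}\qquad\int W\varphi\,d\sigma\le C\tau .
\end{equation}

On the diffuse part, $W=-\iota\phi\nu_s+O(G)$. By \eqref{char} and \ref{N3},
\[
\big|a_0(\nu_t+\tau^{-1}\phi|\nu_k|)+k\nu_s\big|\le C\big(|k||\nu_y|+|\nu_k|/\tau\big).
\]
If $|k\nu_s|$ exceeds the right side, then $\iota=-\sgn(k\nu_s)$ and $-\iota\phi\nu_s=|\phi\nu_s|$. If it does not, dividing by $\sqrt{k^2+\delta^2}$ gives $|\phi\nu_s|\le CG$. In both cases
\begin{equation}\label{Wd}
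W\ge|\phi\nu_s|-CG\qquad\sigma^{\rm d}\text{-a.e.}
\end{equation}

On a jump, $\iota=\sgn\nu_t$ is constant and $\pa_kb\cdot\nu_X=\pa_k^2M$. Put $S=\phi(U_*)+\phi(U^*)$. Integrating by parts and using \eqref{Mk},
\begin{equation}\label{Wj}
\int_{U_*}^{U^*}W\,dk=-\iota\,\big[\phi\,\pa_kM\big]_{U_*}^{U^*}=-\frac\ell2\,\iota\,\nu_sS+O(\ell|\nu_z|).
\end{equation}
We claim that $\iota\nu_sS\le C|\nu_z|$. For $\nu_s\ge0$ this follows from \eqref{down}, so let $\nu_s<0$. The function $\phi$ is odd and increasing, so $S$ has the sign of $\bar U$. Only the case $\nu_t\bar U<0$ remains. Averaging \eqref{rh} over the jump gives
\[
\bar U|\nu_s|-\bar a_0\nu_t=\bar a'\cdot\nu_y ,
\]
where bars denote means in $k$. The two terms $\bar U|\nu_s|$ and $-\bar a_0\nu_t$ have the same sign. So \ref{N3} yields
\[
|\bar U||\nu_s|\le C(|U_*|+|U^*|)|\nu_y| .
\]
On the other hand, $|S|\le4|\bar U|/(|U_*|+|U^*|)$. This is clear if $U_*$ and $U^*$ have the same sign. Otherwise it follows from $\phi(p)-\phi(q)\le(p-q)/p$ for $p>q\ge0$, a consequence of the concavity of $\phi$ on $[0,\infty)$. The claim is proved.

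The jumps therefore contribute at least $-C\int G\,d\sigma$ to the integral in \eqref{W}. Together with \eqref{Wd}, this proves \eqref{fast}.

\step{3}{Slow waves}
Let $K,\Lambda\ge1$ be constants to be chosen, and put $\omega=\varphi^2\delta/(2K)$. Then
\begin{equation}\label{om}
K\omega\le1,\qquad\tau|\nabla_z\omega|\le C\varphi,\qquad\tau|\pa_s\omega|\le C\varphi/\delta .
\end{equation}
Apply Lemma \ref{kato} to all the fields
\[
\pm\pa_t+\varsigma\cdot\nabla_y,\qquad Z_\varsigma=\omega\,\pa_s+(1-K\omega)\,\varsigma\cdot\nabla_y+\frac{\Lambda\varphi}\tau\,\pa_k,\qquad\varsigma\in\{-1,1\}^{d-1}.
\]
Writing $|\cdot|_1$ for the $\ell^1$ norm, we have
\[
w=|\nu_y|_1+\max\Big\{|\nu_t|,\ \omega(\nu_s-K|\nu_y|_1)-\frac{\Lambda\varphi}\tau|\nu_k|\Big\}.
\]
We use a test function $\bar\varphi$ as in \eqref{flux} which equals $1$ near the support of $\varphi$. Where $\nabla\bar\varphi\ne0$ we have $w=|\nu_z|_1$. So \eqref{flux} gives
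\begin{equation}\label{slow0}
-\int\tau g\,\bar\varphi\,d\sigma\le C\tau .
\end{equation}

The fields with constant coefficients have $g_i=O(G)$. So do the $Z_\varsigma$ at points where $\varphi=0$, because $\nabla\varphi=0$ there. Where $\varphi>0$, a field $Z_\varsigma$ can attain the maximum only on the set $\mathcal A$ where
\begin{equation}\label{act}
\omega(\nu_s-K|\nu_y|_1)\ge|\nu_t|+\Lambda\varphi|\nu_k|/\tau .
\end{equation}
On $\mathcal A\subset\{\varphi>0\}$ we have
\[
\nu_s>0,\qquad|\nu_y|_1\le\nu_s/K,\qquad|\nu_t|\le\nu_s/K,\qquad|\nu_t|+|\nu_k|\le\delta\nu_s .
\]
If $K>2C_0$, then $\sigma^{\rm j}(\mathcal A)=0$ by \eqref{down}. On the diffuse part of $\mathcal A$, \eqref{char} and \ref{N3} give $|k|\le C\delta+C|k|/K$. We fix $K$ so large that this implies $|k|\le C\delta$. Then $\tau|\T\omega|\le C\varphi$ on $\mathcal A$, by \eqref{om}. Hence, on $\mathcal A$,
\[
\tau[\T,Z_\varsigma]\cdot\nu=\tau(\T\omega)(\nu_s-K\varsigma\cdot\nu_y)-\Lambda\varphi\,\nu_s+O(\Lambda G)\le(C_1-\Lambda)\varphi\,\nu_s+C\Lambda G,
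\]
where $C_1$ does not depend on $\Lambda$. Take $\Lambda=C_1+1$, and let $\mathcal A^\circ$ be the part of $\mathcal A$ where \eqref{act} is strict. On $\mathcal A^\circ$ only fields $Z_\varsigma$ attain the maximum. Thus $\tau g\le-\varphi\,\nu_s\mathbf 1_{\mathcal A^\circ}+CG$ holds $\sigma$-a.e., and \eqref{slow0} gives
\begin{equation}\label{slow}
\int_{\mathcal A^\circ}\varphi\,|\nu_s|\,d\sigma\le C\tau .
\end{equation}

\step{4}{Conclusion for $N=1$}
Consider a point of the diffuse part over $D_\e$ which is not in $\mathcal A^\circ$. There $\omega=\delta/(2K)$, so
\begin{equation}\label{off}
\nu_s\le C|\nu_t|/\delta+CG .
\end{equation}
If $|k|\le\delta$, then $|k|/\delta\le\sqrt2|\phi|$, and \eqref{char} gives $|\nu_t|/\delta\le C(|\phi\nu_s|+G)$. If $|k|>\delta$, then $|\nu_s|\le\sqrt2|\phi\nu_s|$. In both cases $(\nu_s)_+\le C(|\phi\nu_s|+G)$.

Combining this with \eqref{G}, \eqref{down}, \eqref{fast} and \eqref{slow}, we get $(\pa_sU)_+(D_\e)\le C\tau$. Since $U$ is bounded, the signed mass $\pa_sU(D_\e)$ is $O(\tau)$. Therefore $|\pa_sU|(D_\e)\le C\tau$.

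\step{5}{The case $d=1$, $N\ge2$}
Choose disjoint intervals $J_j=[k_j-2\ell_0,k_j+2\ell_0]$ on which $\lambda=\epsilon_j(k-k_j)$, with $\epsilon_j=\pm1$. Let $\mathcal N$ consist of the diffuse points with $k\notin\bigcup J_j$, and of the jumps whose interval $[U_*,U^*]$ lies in no $J_j$. At least a third of each such interval is at distance $\ge\ell_0$ from all the $k_j$, and there $|\lambda|\ge1/C$. So \eqref{G} gives
\begin{equation}\label{Nset}
\sigma(\mathcal N)\le C\tau .
\end{equation}
On the rest of the graph, the pointwise computations \eqref{Mk}, \eqref{down} and those of Step 2 apply in the variable $\epsilon_j(k-k_j)$.

We repeat Step 2 with
\[
\phi=\sum_j\eta_j(k)\,\frac{k-k_j}{\sqrt{(k-k_j)^2+\delta^2}},
\]
where the $\eta_j$ are cut-offs with disjoint supports and $\eta_j=1$ on $J_j$. The expression $W$ is unchanged by the reflection of $k-k_j$, and still $|\T\phi|\le C/(\tau\delta)$. On the diffuse part of $\mathcal N$ we have $|W|\le C$. On its jumps, the first identity in \eqref{Wj} gives $|\int W\,dk|\le C\ell$. By \eqref{Nset}, the estimate \eqref{fast} remains true.

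In place of Step 3 we use the four fields $\pm\pa_t$ and $\pm Z$, where
\[
Z=\omega\,\pa_s+\frac{\Lambda\varphi}\tau\,\zeta(k)\,\pa_k,\qquad\omega=\varphi^2\delta .
\]
Here $\zeta$ is smooth, $|\zeta|\le1$, and $\zeta=\epsilon_j$ on $J_j$. The derivative bounds in \eqref{om} and the inequality \eqref{slow0} hold as before. Since $\zeta\,\pa_k\lambda=1+O(|\lambda|)$, the function $g_Z$ associated with $Z$ satisfies
\[
\tau g_Z=\tau(\pa_s\omega)\lambda\nu_s-\Lambda\varphi\,\nu_s+O(\varphi|\nu_s|)+O(\Lambda G).
\]
Suppose that $\iota Z$ attains the maximum, where $\iota=\pm1$. Then $|\nu_t|\le\omega|\nu_s|+\Lambda|\nu_k|/\tau$. On the diffuse part, \eqref{char} gives $|\lambda\nu_s|\le C(|\nu_t|+|\nu_k|)$. On a jump, \eqref{rh} gives the same bound for the mean of $\lambda\nu_s$ in $k$. Taking this mean is allowed, because the set of maximizing fields is constant along the jump. So the first term of $\tau g_Z$, averaged over each jump, is $O(\varphi|\nu_s|+\Lambda G)$.

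Furthermore, either $\iota=\sgn\nu_s$, or $\omega|\nu_s|\le\Lambda\varphi|\nu_k|/\tau$. In the second case $\varphi|\nu_s|\le\Lambda G$. Thus, after averaging over each jump,
\[
\iota\,\tau g_Z\le(C_1-\Lambda)\varphi|\nu_s|+C\Lambda^2G,
\]
with $C_1$ independent of $\Lambda$. Taking $\Lambda=C_1+1$, we obtain \eqref{slow} with $\mathcal A^\circ=\{|Z\cdot\nu|>|\nu_t|\}$.

Over $D_\e$ and outside $\mathcal A^\circ$, the bound \eqref{off} now holds for $|\nu_s|$. The argument of Step 4 and \eqref{Nset} show that the whole diffuse part of $|\pa_sU|(D_\e)$ is at most $C\tau$. Let $U_j$ be the truncation of $U$ to $J_j$. On jumps inside $J_j$ we have $\epsilon_j\nu_s\le C_0|\nu_z|$. Hence $(\epsilon_j\pa_sU_j)_+(D_\e)\le C\tau$, and so $|\pa_sU_j|(D_\e)\le C\tau$. This bounds the remaining jumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use two classical facts for smooth fluxes \cite{CMR,Kru}. An entropy solution depends only on the data in the backward cone of slope $L$. For $BV_{loc}$ data, its variation in $x$ is locally bounded, locally uniformly in $t$.

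\step{1}{Local estimates}
Let $p_0\in\Sigma$, and suppose that the hypotheses of Theorem \ref{con} hold, in the charts for both sides, with $t_1<t_0$ or $t_1=t_0=0$. We prove the theorem near $p_0$. It suffices to consider $s>0$. The derivatives $D_zU$, and $D_yU(t)$ at each time, are controlled by \eqref{con1}. The jump of $u$ across $\Sigma$ is bounded. So only $\pa_sU$ has to be estimated.

Take coordinate boxes $\K''\subset\K'\subset\K\subset\mathcal C$, each much smaller than the next, which are neighbourhoods of $p_0$ in $\{t\ge0\}$. Let $Y''\Subset Y'\Subset Y$ be their sections in $y$. For large $H\geq1$, the variation of $U(t)$ on $\K''\cap\{s\ge Ht\}$ is uniformly bounded. Indeed, this set is empty if $t_0>0$. If $t_0=0$, its backward cones do not meet $\Sigma$.

Let $\mu$ be the projection to the $(t,s)$-plane of the restriction of $\sigma$ to $\{X\in\K',\ 0<s\le8Ht\}$. For every short interval $I$,
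\begin{equation}\label{mu}
\mu\big(I\times(0,4|I|]\big)\le C|I| .
\end{equation}
To see this, note that $1\le|\nu_z|+|\nu_k|+|\nu_s|$, and that only the last term needs an argument. Apply Lemma \ref{carl} to each nonempty interval $I\cap(2^{-n-1},2^{-n}]$, $n\in\mathbb Z$, with $\tau_n=\min\{5|I|,9H2^{-n}\}$ and $\gamma=1/(18H)$. These $\tau_n$ sum to at most $C|I|$.

For a small dyadic number $r\le Ht$, let $V_r(t)=|\pa_sU(t)|(Y''\times[r,2r])$. Apply Lemma \ref{kato} to the fields $\pm\pa_s$, for which $w=|\nu_s|$ and $|g|\le C$. As test function take a product. The first factor is a cut-off supported in $Y'\times(r/2,4r)$ and equal to $1$ near $Y''\times[r,2r]$. The second is a function of time which rises from $0$ to $1$ on $[t-r/(2H),\,t-r/(4H)]$ and returns to $0$ on $[t-\e,t]$. Letting $\e\to0$ and using the lower semicontinuity of the variation, we get, for every $t$,
\begin{equation}\label{Vr}
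V_r(t)\le\frac Cr\,\mu\big([t-r,t]\times[r/2,4r]\big).
\end{equation}
By \eqref{mu}, $V_r(t)\le C$. Summing over dyadic scales gives \eqref{log} near $p_0$.

For the exponential bound we use the John--Nirenberg argument for Carleson sequences. For a short dyadic interval $I$ put
\[
\alpha_I=|I|^{-1}\mu\big(3I\times[\,|I|/2,4|I|\,]\big).
\]
The rectangles here have bounded overlap. So \eqref{mu} gives $\sum_{I\subset I_0}\alpha_I|I|\le C_2|I_0|$ for every short dyadic $I_0$. The function $\Psi=\sum_{I\subset I_0}\alpha_I\mathbf 1_I$ therefore satisfies
\[
\int_{I_0}\Psi^n\,dt\le n!\sum_{I_0\supset I_1\supset\dots\supset I_n}\alpha_{I_1}\cdots\alpha_{I_n}|I_n|\le n!\,C_2^n\,|I_0| .
\]
Hence $\exp(\Psi/(2C_2))$ is integrable. By \eqref{Vr}, $\sum_{r\le\min\{|I_0|,Ht\}}V_r(t)\le C\Psi(t)$ on $I_0$. This gives \eqref{exp}, and BV regularity in $(t,x)$, near $p_0$.

\step{2}{Propagation}
Let $\mathcal S$ be the relatively closed set of points of $[0,T)\times\R^d$ near which $u$ is not BV in $(t,x)$. Suppose that $\mathcal S$ is not empty. Take one of its points, and let $p_0=(t_0,x_0)$ be an earliest point of $\mathcal S$ in the closed backward cone of slope $2L$ from that point.

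If $t_0>0$, then $\mathcal S$ does not meet $\{t<t_0,\ |x-x_0|\le2L(t_0-t)\}$. By slicing, $u(t_1)$ is BV on the ball of radius $2L(t_0-t_1)$ about $x_0$ for a.e.\ $t_1<t_0$. We take such a $t_1$ close to $t_0$, and $\varrho=L(t_0-t_1)/2$. If $t_0=0$, we take $t_1=0$ and $\varrho$ small. Then $u$ is BV near $p_0$: by Step 1 if $p_0\in\Sigma$, and by the classical facts otherwise. This is a contradiction.

So $\mathcal S$ is empty, and the same choice of $t_1$ is possible at every point. The local estimates therefore hold everywhere. A finite covering of $[0,T']\times\overline{B_R}$ and H\"older's inequality give \eqref{exp} and \eqref{log}.
\end{proof}

\subsection{Dependence on the flux}

For simplicity we state the next result for a flat interface. The second flux need not satisfy \ref{A3} or \ref{A4}.

\begin{corollary}\label{stab}
Let $\Gamma=x_1$ and $A^\pm=A^\pm(u)$, and let $u$ be as in Theorem \ref{main}. Let $v$ be an entropy solution for fluxes $\tilde A^\pm\in C^1(J;\R^d)$ with $|\pa_u\tilde A^\pm|\le L$. Suppose that both solutions satisfy the vanishing viscosity condition \eqref{vv}. Then, for $t\le T'<T$,
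\[
\|u(t)-v(t)\|_{L^1(B_R)}\le\|u_0-v_0\|_{L^1(B_{R+Lt})}+C\max_\pm\|A^\pm-\tilde A^\pm\|_{C^1(J)},
\]
where $C$ does not depend on $v$ or $\tilde A^\pm$.
\end{corollary}

\begin{proof}
Denote the last maximum by $\e$. The Kru\v zkov entropy fluxes of $A^\pm$ and $\tilde A^\pm$ differ by an $\e$-Lipschitz function of $u$. So, away from $\Sigma$, $u$ satisfies the entropy inequalities for $\tilde A$ with an error of at most $C\e|D_xu|$. Doubling of variables gives
\[
\pa_t|u-v|+\dv_x\big[\sgn(u-v)(\tilde A(u)-\tilde A(v))\big]\le C\e|D_xu|\qquad\text{for }x_1\ne0 .
\]
The Godunov fluxes of the two problems differ by at most $\e$. By the argument of Remark \ref{germs}, the interface adds at most $C\e\,\mathcal H^d|_\Sigma$ to the right side. We integrate over a cone and use Theorem \ref{main}.
\end{proof}

\subsection{Counterexample-I}

We now show that \ref{A3} cannot be dropped. In both examples the interface is $\{x=0\}$, the normal fluxes are increasing on $J$, and $f^-(u^-)=f^+(u^+)$. Hence \eqref{ic} holds with $C=0$. The first example uses a convex flux with affine parts, a type of flux allowed in \cite{GTV}.

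\begin{proposition}
For $d=1$ there are smooth convex fluxes satisfying \ref{A1} and \ref{A2}, and an entropy solution with $u_0\in BV(\R)$, such that $TV(u(t);(0,1))=\infty$ for all $t\ge1$.
\end{proposition}

\noindent\textbf{Construction:} Let $A^-(u)=u$ and $A^+=f$, where $f$ is smooth and convex, $f(0)=f'(0)=0$, and $f'=c_n:=\exp(-4^n)$ on $J_n=[4^{-n}/2,4^{-n}]$ for $n\ge0$. Choose a function $\beta$ which is locally Lipschitz on $[0,1)$ and vanishes on $[1,\infty)$, as follows. As $t\uparrow1$ it visits $J_0,J_1,\dots$ in this order, starting in $J_0$. It has variation $1$ during each visit, and it decreases between visits.

For $x<0$ put $u=f(\beta(t-x))$. For $x\ge c_0t$ put $u=\beta(0)$. In the remaining region put $u=\beta(t')$ on the line
\[
x=(t-t')f'(\beta(t')),\qquad0\le t'<\min\{t,1\}.
\]
The function $f'\circ\beta$ is positive and nonincreasing on $[0,1)$ and tends to $0$. So these lines fill the region without crossing, and $u$ is a locally Lipschitz solution for $x>0$. Its traces are $u^+=\beta$ and $u^-=f(\beta)$. We have $TV(u_0)\le C+\sum_nc_n<\infty$. For $t\ge1$, all but finitely many visits contribute $1$ to $TV(u(t);(0,1))$. \qed

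\subsection{Counterexample-II}

In two dimensions a degeneracy of finite order is enough. We write $(x,y)$ for the space variables.

\begin{proposition}
Let $A^-(u)=(u,0)$, $A^+(u)=(u^4/4,\,u^2/2)$ and $J=[0,1]$, so that \ref{A1}, \ref{A2} and \ref{A4} hold. There is an entropy solution on $[0,1)$ with $u_0\in BV_{loc}(\R^2)$ such that $TV(u(t);B_1)=\infty$ for every $t\in(0,1)$.
\end{proposition}

\noindent\textbf{Construction:} We emit oblique waves in a direction in which the flux fails to be genuinely nonlinear.

\step{1}{Background}
For $n\ge4$ let $v_n=4^{-n}$ and $I_n=[2^{-n},3\cdot2^{-n-1}]$, and let $I_n'$ be the open middle third of $I_n$. Choose a nondecreasing Lipschitz function of $y$, with values in $[0,1/2]$, which equals $v_n$ on each $I_n$. Let $\bar u(t,y)$ be the Lipschitz solution of $\bar u_t+\bar u\bar u_y=0$ with this initial value. Then $\bar u=v_n$ for $y\in I_n+v_nt$.

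\step{2}{Building block}
Put $z=(t,y)$. For positive smooth solutions, the equation in $x>0$ reads
\[
u_x+\mathbf c(u)\cdot\nabla_zu=0,\qquad\mathbf c(u)=(u^{-3},u^{-2}).
\]
The vector $\xi_n=(1,-3/(2v_n))$ satisfies $\xi_n\cdot\mathbf c'(v_n)=0$. Take $0\le\theta_n\in C_c^\infty((0,1)\times I_n')$ with $\int\theta_n\,dy\le1$, and with equality for $1/n\le t\le1-1/n$. For small $\alpha>0$ let
\[
\beta_n(z)=v_n+\alpha\,\theta_n(z)\sin(\xi_n\cdot z/\alpha).
\]
For fixed $n$ we have $\nabla\beta_n=\theta_n\cos(\xi_n\cdot z/\alpha)\,\xi_n+O(\alpha)$, so $\mathbf c'(\beta_n)\cdot\nabla\beta_n=O(\alpha)$. For $0\le x\le1$, the map $z\mapsto z+x\,\mathbf c(\beta_n(z))$ has Jacobian $1+O(\alpha)$ and is a translation outside a compact set. It is therefore a diffeomorphism, and
\[
u_n\big(z+x\,\mathbf c(\beta_n(z)),\,x\big)=\beta_n(z)
\]
defines a smooth solution. For $t\le1$, the difference $u_n-v_n$ is supported where $t>0$, $x\le(2v_n)^3$ and $y\in I_n'+[0,2v_n]$. This set lies inside the region where $\bar u=v_n$.

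The function $|\pa_xu_n|$ solves the continuity equation with velocity $(u_n^3,u_n)$. Its inflow at $x=0$ is $|\pa_t\beta_n+\beta_n\pa_y\beta_n|=\frac12\theta_n|\cos(\xi_n\cdot z/\alpha)|+O(\alpha)$. The mean of $|\cos|$ is $2/\pi$. Hence we can fix $\alpha=\alpha_n$ so small that $|\beta_n-v_n|\le v_n/2$ and
\begin{equation}\label{block}
\iint|\pa_xu_n(t)|\,dx\,dy\ge\frac t\pi-\frac1n\quad(0\le t\le1),\qquad\int|\nabla(\beta_n^4)|\,dz\le Cv_n^3|\xi_n|\le Cv_n^2 .
\end{equation}

\step{3}{BV blow-up}
Let $\beta=\bar u+\sum_n(\beta_n-v_n)$, and define
\[
u=\tfrac14\,\beta(t-x,y)^4\quad\text{for }x<0,\qquad u=\bar u+\sum_n(u_n-v_n)\quad\text{for }x>0 .
\]
The summands have disjoint supports, and only finitely many are nonzero near a point with $x>0$. So $u$ is a locally Lipschitz solution for $x>0$. It solves the linear equation for $x<0$, and it is continuous up to the interface from each side, with $u^-=(u^+)^4/4$. Thus $u$ is an entropy solution. The second estimate in \eqref{block} gives $u_0\in BV_{loc}(\R^2)$. Summing the first over $n$ gives $TV(u(t);B_1)=\infty$ for every $t\in(0,1)$. \qed

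\end{document}
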